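\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\inn}{int}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\G{\mathbb{G}_m}

\title[Rationally smooth group embeddings: a short proof]
{A short proof of Gonzales' theorem on rationally smooth group embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonzales determined the equivariant cohomology of a rationally smooth
projective embedding of a reductive group by restricting to the closed
orbits. We give a short and elementary proof of his theorem. The invariant
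curves that matter are found from the conjugacy of maximal tori, and the
vanishing of odd cohomology comes from Poincar\'e duality and a dimension
count. Neither rational cells nor Hodge theory are needed.
\end{abstract}

\maketitle

\section*{Introduction and motivation}

Let $G$ be a connected complex reductive group with maximal torus $T$, and
let $M$ be a reductive monoid with zero whose units form $G$. Dividing
$M\setminus\{0\}$ by a central one-parameter subgroup $\epsilon$ that tends
to $0$ produces a normal projective $G\times G$-variety
$X=\P_\epsilon(M)$, called a {\em projective group embedding}.

\smallskip

For regular embeddings, Brion showed that $H^*_{T\times T}(X)$ is a subring
of the equivariant cohomology of the closed orbits, defined by explicit
congruences \cite[Theorem 3.1.1]{bri:bru}. Gonzales extended this to every
rationally smooth $X$ \cite[Theorem 3.8]{go:emb}. He applies the theorem of
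Goresky, Kottwitz and MacPherson \cite{gkm}, and for this he needs two
inputs.

The first is a list of all $T\times T$-stable curves of $X$ with their
characters. It occupies Section 2 of \cite{go:emb}, and draws on results of
Renner about one-sided torus actions, of Carrell about flag varieties, and
of Putcha about idempotents of rank two. The same list underlies the later
work \cite{go:opk}. The second input is that $X$ has no odd cohomology.
This is the concluding theorem of \cite{go:cells}, where a theory of
rational cells is developed and $X$ is shown to be paved by them. It also
follows from deep general results, on intersection cohomology
\cite{ki,bj:van,we} or on weights in mixed Hodge theory \cite{vi}.

\smallskip

The aim of this note is to prove the theorem of Gonzales in full, replacing
each input by a short direct argument.

For the curves, we use that every idempotent of $\overline T$ is fixed by
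$\diag(T)$, whose centralizer in $G\times G$ is $T\times T$. Conjugacy of
maximal tori then yields, in a few lines, the fixed points and all
invariant curves not contained in a closed orbit (Lemma \ref{orbit.lem}).
The curves inside the closed orbits are never needed. The two cases in the
theorem come from the two automorphisms of $\G$ (Lemma \ref{two.lem}).

For the odd cohomology, we make no attempt to understand the
Bia\l ynicki-Birula cells. We only show that the dimensions of the plus and
minus cells of a fixed point add up to at most $\dim X$
(Lemma \ref{dim.lem}). So, given a class of odd degree, either the minus
cell is too small to carry the class, or the plus cell is too small to
carry its Poincar\'e dual. This forces the class to vanish
(Theorem \ref{odd.thm}).

Apart from textbook facts on groups and monoids, the proof relies on
Poincar\'e duality and Borel's localization theorem.

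\smallskip

Several ideas are borrowed. Lemma \ref{orbit.lem} exploits the {\em minimal
rank} property studied by Ressayre \cite{res}; for wonderful symmetric
varieties of minimal rank, Brion and Joshua found the invariant curves from
the local structure theorem \cite[Lemma 2.1.1]{bj:min}.
Proposition \ref{cs.prop} is the classical argument of Chang and Skjelbred
\cite{cs}, in a relative form. Plus and minus decompositions of singular
varieties were used by Carrell and Goresky \cite{cg} and by Kirwan
\cite{ki}, and the duality between them is the theme of Braden's
hyperbolic localization \cite{bra}. One step of Lemma \ref{dim.lem} is the
usual proof that equivariant multiplicities at attractive points are
nonzero, cf.\ \cite{ar,bri:chow}. The statement of Theorem \ref{odd.thm} is
known by the deeper methods mentioned above, but we have not seen this
elementary proof of it elsewhere.

\smallskip

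Section 1 recalls what we use about monoids. Section 2 finds the curves and
their characters, with no assumption on singularities. Section 3 contains
the topological arguments and ends with the main result,
Theorem \ref{main.thm}.

\subsection*{Notation and Conventions}
Varieties are complex, quasi-projective and possibly reducible. Homology and
cohomology have rational coefficients. An irreducible variety $X$ of
dimension $n$ is {\em rationally smooth} if, for all $x\in X$, the group
$H^k(X,X\setminus\{x\})$ is $\Q$ for $k=2n$ and zero otherwise.

Put $N=N_G(T)$ and $W=N/T$. For $w\in W$, we write $\dot w\in N$ for a
representative and $\inn(w)$ for the automorphism
$t\mapsto \dot wt\dot w^{-1}$ of $T$. The reflection in a root $\alpha$ is
$s_\alpha$. Characters are written additively, and $S=H^*_T(\mathrm{pt})$
is the symmetric $\Q$-algebra on the characters of $T$. Thus a character
$(\chi,\chi')$ of $T\times T$ is a linear form in
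$S\otimes S=H^*_{T\times T}(\mathrm{pt})$. The restriction of an
equivariant class $\varphi$ to a fixed point $x$ is denoted by
$\varphi(x)$.

\section{Preliminaries}

\subsection{Reductive monoids}
Let $M$ be a {\em reductive monoid} with zero: a normal irreducible affine
algebraic monoid whose unit group $G$ is reductive. The group $G\times G$
acts by $(g,h)\cdot a=gah^{-1}$. Let $E$ be the finite set of idempotents
of the affine toric variety $\overline T\subset M$, ordered by $e\leq f$ if
$ef=e$, and put $E_k=\{e\in E\mid \dim Te=k\}$. The cross section lattice
$\Lambda\subset E$ is a set of representatives for the $W$-conjugacy
classes in $E$. Put $\Lambda_k=\Lambda\cap E_k$. We use three standard
facts. For the first two see \cite[Theorems 4.2 and 4.5]{re:lam}; the
third is the orbit-face correspondence for $\overline T$.

\begin{enumerate}
\item[(M1)] $M=\bigsqcup_{e\in\Lambda}GeG$.
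\item[(M2)] For $f\in E$, the centralizer $C_G(f)$ is connected and
reductive. Its Weyl group is the centralizer $C_W(f)$, which is therefore
generated by reflections.
\item[(M3)] Each $f\in E_2$ lies above exactly two elements $f_1,f_2$ of
$E_1$, and $\overline{Tf}=Tf\sqcup Tf_1\sqcup Tf_2\sqcup\{0\}$.
\end{enumerate}

Products of elements of $W$ and $E$ are taken in the Renner monoid
$\overline N/T$. Thus $wf=fw$ means $w\in C_W(f)$, and $wf=f$ means
$\dot wf\in Tf$.

\subsection{Projective group embeddings}
Fix a central one-parameter subgroup $\epsilon:\G\to G$ with
$\lim_{t\to0}\epsilon(t)=0$, and call its image $Z$. The geometric quotient
$$X=\P_\epsilon(M)=(M\setminus\{0\})/Z$$
is a normal projective $G\times G$-variety. Write $[a]\in X$ for the class
of $a$. The closed orbits of $X$ are the $G[e]G$ with $e\in\Lambda_1$. We
denote their union by $D$.

For $e\in E_k$ with $k\geq1$, the $T\times T$-orbit of $[e]$ is the torus
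$T[e]=Te/Ze$, of dimension $k-1$. In particular, each $f\in E_2$ defines a
character, unique up to sign,
$$\lambda_f:T\longrightarrow Tf/Zf\simeq\G .$$

\section{GKM data outside the closed orbits}

In this section $X=\P_\epsilon(M)$ is an arbitrary projective group
embedding.

\subsection{Fixed points and invariant curves}

\begin{lem}\label{orbit.lem}
Let $e\in E_k$ with $k\geq 1$, and let $x\in G[e]G$. Then
$\dim TxT\geq k-1$. If equality holds, then $x\in N[e]N$.
\end{lem}

\begin{proof}
For $y\in X$, let $A_y$ be the identity component of the stabilizer of $y$
in $T\times T$. Let $H$ be the stabilizer of $[e]$ in $G\times G$. The torus
$A_{[e]}$ contains $\diag(T)$, so its centralizer in $G\times G$ is
$T\times T$. Hence $A_{[e]}$ is a maximal torus of $H$.

Choose $\gamma\in G\times G$ with $\gamma\cdot x=[e]$. Then
$\gamma A_x\gamma^{-1}$ is a torus in $H$. After multiplying $\gamma$ on
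the left by an element of $H$, we have
$\gamma A_x\gamma^{-1}\subset A_{[e]}$. This gives the inequality. In case
of equality, $\gamma A_x\gamma^{-1}=A_{[e]}$. Then
$\gamma(T\times T)\gamma^{-1}$ centralizes $A_{[e]}$, and so equals
$T\times T$. That is, $\gamma\in N\times N$.
\end{proof}

\begin{cor}\label{curves.cor}
The set $X^{T\times T}$ is finite and lies in $D$. The one-dimensional
$T\times T$-orbits in $X\setminus D$ are exactly the sets $T[f\dot u]$,
with $f\in E_2$ and $u\in W$.
\end{cor}

\begin{proof}
Let $x\in G[e]G$ with $e\in\Lambda_k$, and apply Lemma \ref{orbit.lem}. If
$x$ is fixed, then $k=1$ and $x$ lies in the finite set $N[e]N$. If
$x\notin D$ and $\dim TxT=1$, then $k=2$ and $x=[nen']$ with $n,n'\in N$.
So $x=[f\dot u]$, where $f=nen^{-1}$ and $\dot u=nn'$. Conversely, for
$f\in E_2$ the orbit of $[f\dot u]$ is the curve $T[f\dot u]$, and it
misses $D$ by (M1).
\end{proof}

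\subsection{The associated characters}\label{char.sec}
By (M3), the boundary of $T[f\dot u]$ consists of the two distinct fixed
points $[f_1\dot u]$ and $[f_2\dot u]$. We denote them by $f_1u$ and
$f_2u$. For $s,t\in T$ we have
$sf\dot ut^{-1}=s(\dot ut\dot u^{-1})^{-1}f\dot u$. So $T\times T$ acts on
$T[f\dot u]\simeq\G$ through the character
\begin{equation}\label{char.eq}
(\lambda_f,\,-\lambda_f\circ\inn(u)).
\end{equation}
The next lemma relates $\lambda_f$ to the roots.

\begin{lem}\label{two.lem}
Each $f\in E_2$ satisfies exactly one of the following.
\begin{enumerate}
\item Some reflection $s_\alpha$ satisfies $s_\alpha f=fs_\alpha\neq f$.
\item Every $w\in C_W(f)$ satisfies $wf=fw=f$.
\end{enumerate}
In case {\rm(1)} the reflection is unique, $\alpha$ is a nonzero rational
multiple of $\lambda_f$, and $f_2=s_\alpha f_1s_\alpha$.
\end{lem}

\begin{proof}
Let $L=C_G(f)$ and $K=\{g\in L\mid gf\in Zf\}$, a closed normal subgroup of
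$L$. By (M2), the group $L/K$ is connected and reductive. The image of $T$
in it is a maximal torus, hence is its own centralizer. This image is
$T/\ker\lambda_f\simeq T[f]\simeq\G$. An element $w\in C_W(f)$ acts on it
either trivially or by inversion. It acts trivially if and only if
$\dot w\in TK$, that is, if and only if $wf=f$. As $C_W(f)$ is generated by
reflections, exactly one of (1) and (2) holds.

Let $s_\alpha$ be as in (1). Then $s_\alpha(\lambda_f)=-\lambda_f$, so
$\Q\alpha=\Q\lambda_f$, and this determines $s_\alpha$. Moreover,
conjugation by $\dot s_\alpha$ inverts $T[f]$, so it exchanges the two
boundary points $[f_1]$ and $[f_2]$.
\end{proof}

\begin{rem}
In \cite[Lemma 2.11]{go:emb} the root $\alpha$ is identified with
$\lambda_f$. In general they are only proportional: for
$M=\{(z,a)\in\C\times M_2(\C)\mid\det a=z^2\}$ and $f=1$, one has
$G/Z\simeq SL_2$ and $\alpha=\pm2\lambda_f$. With rational coefficients
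this makes no difference.
\end{rem}

\section{Equivariant cohomology in the rationally smooth case}

\subsection{Localization}
Let $\T$ be a torus and $R=H^*_\T(\mathrm{pt})$. We use Borel's
localization theorem in the following form, see \cite[Chapter III]{hs} or
\cite[Chapter 3]{ap}.

\begin{enumerate}
\item[(L)] Let $Y$ be a closed stable subvariety, possibly empty, of a
$\T$-variety $X$. Let $\Sigma\subset R$ be a multiplicative set. Suppose
that the stabilizer of each point of $X\setminus Y$ lies in the kernel of
some character belonging to $\Sigma$. Then
$\Sigma^{-1}H^*_\T(X)\to\Sigma^{-1}H^*_\T(Y)$ is an isomorphism.
\end{enumerate}

\begin{prop}[cf.\ \cite{cs,gkm}]\label{cs.prop}
Let $X$ be a projective $\T$-variety, and $D$ a closed stable subvariety
containing $X^\T$. Assume that $X$ and $D$ have no odd cohomology. Assume
also that $X\setminus D$ contains only finitely many one-dimensional orbits
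$O_i$, and that each has two distinct boundary points $p_i,q_i$. Let
$\theta_i$ be the character through which $\T$ acts on $O_i$. Then
$H^*_\T(X)\to H^*_\T(D)$ is injective, with image
$$\{\varphi\in H^*_\T(D)\mid
\varphi(p_i)\equiv\varphi(q_i)\bmod\theta_i\ \text{for all } i\}.$$
\end{prop}

\begin{proof}
The Serre spectral sequences degenerate by parity, so $H=H^*_\T(X)$ and
$H^*_\T(D)$ are free $R$-modules. By (L) with $\Sigma=R\setminus\{0\}$,
restriction gives inclusions
$H\subset H^*_\T(D)\subset H\otimes_R\Frac(R)$.

Put $Y=D\cup\bigcup_iO_i$, and let $H'\supset H$ be the image of
$H^*_\T(Y)$ in $H^*_\T(D)$. The stabilizer of a point outside $Y$ is killed
by two linearly independent characters. A prime $\mathfrak p\subset R$ of
height one is principal, so it cannot contain both. Hence (L) gives
$H'\subset H_{\mathfrak p}$. Since $H$ is free over a polynomial ring,
$\bigcap_{\mathfrak p}H_{\mathfrak p}=H$. Therefore $H'=H$.

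Topologically, $Y$ is obtained from $D$ by attaching the spheres
$\overline{O_i}$ at their poles $p_i,q_i$. By Mayer--Vietoris, $\varphi$
extends to $Y$ if and only if each pair $(\varphi(p_i),\varphi(q_i))$
extends to $\overline{O_i}$. This sphere is covered by two stable charts,
which contract to the poles and meet in $O_i$, and
$H^*_\T(O_i)=R/(\theta_i)$. By Mayer--Vietoris again, the pair extends if
and only if $\varphi(p_i)\equiv\varphi(q_i)\bmod\theta_i$.
\end{proof}

\subsection{Rationally smooth varieties}
An irreducible rationally smooth variety $U$ of dimension $n$ is an
oriented rational homology manifold. It therefore satisfies Poincar\'e
duality \cite[Section V.9]{bre}, in the following form.

\begin{enumerate}
\item[(P)] For a closed subvariety $F\subset U$, cap product with the
fundamental class identifies $H^k(U,U\setminus F)$ with the Borel--Moore
homology of $F$ in degree $2n-k$. If $U$ is compact, it also identifies
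$H^k(U,F)$ with the ordinary homology group $H_{2n-k}(U\setminus F)$. Both
isomorphisms are natural in $F$.
\end{enumerate}

If $\G$ acts on $(U,F)$, we may apply (P) to the finite-dimensional
approximations of the Borel construction. This gives an isomorphism
$$H^k_{\G}(U,U\setminus F)\simeq H_{2n-k}^{\G}(F)$$
with equivariant Borel--Moore homology, linear over
$H^*_{\G}(\mathrm{pt})=\Q[\tau]$; see \cite[Section 2.8]{eg} and
\cite{bri:pd}. Recall that $H^{\G}_*(\mathrm{pt})$ is zero in positive
degrees.

\smallskip

For the rest of this subsection, $V=\bigoplus_jV_j$ is a finite-dimensional
$\G$-module, where $t$ acts on $V_j$ by $t^j$. We let $X\subset\P(V)$ be
any closed, stable, irreducible, rationally smooth subvariety of dimension
$n$ with finitely many fixed points. Put
$V_{\geq j}=\bigoplus_{i\geq j}V_i$ and $X_{\geq j}=X\cap\P(V_{\geq j})$,
and likewise for $>$, $\leq$ and $<$.

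A fixed point has the form $x=[v]$ with $v\in V_j$, and we call $j$ its
{\em weight}. Its plus and minus cells are the stable affine varieties
$$X_x^+=X\cap[v+V_{>j}],\qquad X_x^-=X\cap[v+V_{<j}].$$
Projection to $V_j$ maps $X_{\geq j}\setminus X_{>j}$ to the finite set of
fixed points of weight $j$, and $X_x^+$ is a fibre of this map. So $X_x^+$
is open in $X_{\geq j}$. Similarly, $X_x^-$ is open in $X_{\leq j}$.

\begin{lem}\label{dim.lem}
For every fixed point $x$, we have $\dim X_x^++\dim X_x^-\leq n$.
\end{lem}

\begin{proof}
Let $x=[v]$ have weight $j$. Choose a linear form $\ell$ on $V$ with
$\ell(v)=1$ and $\ell(V_i)=0$ for $i\neq j$. Let $U$ be
$X\cap\{\ell\neq0\}$ with the fixed points other than $x$ removed. The two
cells are closed in $U$ and meet only in $x$. Put $d^\pm=\dim X_x^\pm$. Let
$[X_x^\pm]$ be the sum of the equivariant fundamental classes of the
components of dimension $d^\pm$, and let
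$$\eta^\pm\in H_{\G}^{2n-2d^\pm}(U,U\setminus X_x^\pm)$$
be its Poincar\'e dual.

We claim that $\eta^\pm(x)\neq0$. The weights of the coordinates on
$X_x^\pm$ are nonzero and of one sign. So graded Noether normalization
gives a finite surjective equivariant map from $X_x^\pm$ to a $\G$-module
$\C^{d^\pm}$. It sends $[X_x^\pm]$ to a positive multiple of
$[\C^{d^\pm}]$, which is a free generator of $H^{\G}_*(\C^{d^\pm})$. Hence
$\eta^\pm$ is not $\Q[\tau]$-torsion. On the other hand, apply (L) to
$\emptyset\subset U\setminus X_x^\pm$ and to $\{x\}\subset U$. It shows
that both maps
$$H^*_{\G}(U,U\setminus X_x^\pm)\longrightarrow H^*_{\G}(U)
\longrightarrow H^*_{\G}(x)$$
become isomorphisms once $\tau$ is inverted. The claim follows.

As $\Q[\tau]$ is a domain, the cup product $\eta^+\eta^-$ has nonzero
restriction to $x$. So it is a nonzero element of
$$H_{\G}^{4n-2d^+-2d^-}(U,U\setminus\{x\})\simeq
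H^{\G}_{2(d^++d^--n)}(x).$$
Thus $d^++d^--n\leq0$.
\end{proof}

\begin{thm}\label{odd.thm}
The variety $X$ has no cohomology in odd degrees.
\end{thm}

\begin{proof}
Let $a\in H^k(X)$ with $k$ odd, and let $c\in H_{2n-k}(X)$ be its
Poincar\'e dual. The set $X_{\leq j}$ is empty for small $j$ and equals $X$
for large $j$. So it suffices to show that if $a$ vanishes on $X_{<j}$,
then it vanishes on $X_{\leq j}$.

Suppose that $a$ vanishes on $X_{<j}$. By (P), the class $c$ is represented
by a compact cycle $z$ in $X\setminus X_{<j}$. Choose a Hermitian norm
making the $V_i$ orthogonal. The function $[y]\mapsto\|y_{<j}\|/\|y_{\geq j}\|$
is bounded on $z$, and the action of a real number $t\geq1$ divides it by
at least $t$. So for large $t$ the homologous cycle $tz$ lies in any given
neighbourhood of $X_{\geq j}$. Since the pair $(X,X_{\geq j})$ can be
triangulated, some neighbourhood deformation retracts onto $X_{\geq j}$.
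Hence $c$ comes from $H_{2n-k}(X_{\geq j})$.

Because $k$ is odd, Lemma \ref{dim.lem} shows that each fixed point $x$ of
weight $j$ satisfies
$$2\dim X_x^+<2n-k\qquad\text{or}\qquad 2\dim X_x^-<k.$$
In the first case remove $X_x^+$ from $X_{\geq j}$, and in the second
remove $X_x^-$ from $X_{\leq j}$. Let $P\subset X_{\geq j}$ and
$Q\subset X_{\leq j}$ be the closed subvarieties that remain. They are
disjoint, since $X_{\geq j}\cap X_{\leq j}$ is the set of fixed points of
weight $j$. For reasons of dimension,
$$H_{2n-k}(X_{\geq j},P)=0\qquad\text{and}\qquad H^k(X_{\leq j},Q)=0.$$
By the first equality, $c$ comes from $H_{2n-k}(P)$. By (P), the class $a$
then vanishes on $X\setminus P$, and hence on $Q$. By the second equality,
$a$ vanishes on $X_{\leq j}$.
\end{proof}

\subsection{The main result}
We return to group embeddings. As in (M3), $f_1$ and $f_2$ denote the two
elements of $E_1$ below $f\in E_2$.

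\begin{thm}[{Gonzales \cite[Theorem 3.8]{go:emb}}]\label{main.thm}
Suppose that $X=\P_\epsilon(M)$ is rationally smooth. Then restriction to
the closed orbits is an injection
$$H^*_{T\times T}(X)\hookrightarrow
\bigoplus_{e\in\Lambda_1}H^*_{T\times T}(G[e]G).$$
A family $(\varphi_e)_{e\in\Lambda_1}$ belongs to the image if and only if
the following hold for all $f\in E_2$ and $u\in W$.
\begin{enumerate}
\item When some reflection $s_{\alpha_f}$ satisfies
$s_{\alpha_f}f=fs_{\alpha_f}\neq f$,
$$\varphi_{e_f}(f_1u)\equiv\varphi_{e_f}(f_2u)
\mod(\alpha_f,\,-\alpha_f\circ\inn(u)).$$
In this case $s_{\alpha_f}$ is unique,
$f_2=s_{\alpha_f}f_1s_{\alpha_f}$, and $e_f\in\Lambda_1$ represents the
conjugacy class of $f_1$ and $f_2$.
\smallskip
\item When $sf=fs=f$ for all $s\in C_W(f)$,
$$\varphi_{e_1}(f_1u)\equiv\varphi_{e_2}(f_2u)
\mod(\lambda_f,\,-\lambda_f\circ\inn(u)),$$
where $e_i\in\Lambda_1$ represents the conjugacy class of $f_i$.
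\end{enumerate}
\end{thm}

\begin{proof}
Being normal and projective, $X$ embeds equivariantly in $\P(V)$ for some
$T\times T$-module $V$ \cite[Theorem 1]{su}. Choose a one-parameter
subgroup of $T\times T$ that separates the weights of $V$. It has the same
fixed points as $T\times T$, and by Corollary \ref{curves.cor} only
finitely many lie in $X$. Theorem \ref{odd.thm} applies to $X$, and also to
each closed orbit, since orbits are smooth. Thus $X$ and $D$ have no odd
cohomology.

By Corollary \ref{curves.cor} and Subsection \ref{char.sec}, the remaining
hypotheses of Proposition \ref{cs.prop} hold, with the characters given by
\eqref{char.eq}. Hence $H^*_{T\times T}(X)$ injects into
$H^*_{T\times T}(D)$, and its image is defined by the congruences
$$\varphi(f_1u)\equiv\varphi(f_2u)
\mod(\lambda_f,\,-\lambda_f\circ\inn(u)),
\qquad f\in E_2,\ u\in W.$$
By Lemma \ref{two.lem}, each $f$ falls under exactly one of (1) and (2).
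In case (1), the same lemma gives the assertions about $s_{\alpha_f}$, and
shows that replacing $\lambda_f$ by $\alpha_f$ multiplies the modulus by a
nonzero rational number. So these are the stated conditions.
\end{proof}

\end{document}
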